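\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,bbm,mathrsfs,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cC}{\mathscr{C}}
\newcommand{\cR}{\mathscr{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\rF}{\mathrm{F}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rK}{\mathrm{K}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\ti}{\mathtt{i}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\add}{\mathrm{add}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Simple transitive $2$-representations]
{Simple transitive $2$-representations\\ for strongly regular cells}
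\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mazorchuk and Miemietz state that every simple transitive $2$-representation of a
fiat $2$-category with strongly regular cells is a cell $2$-representation. We
give a short self-contained proof in characteristic zero, and show that the
statement is false in every positive characteristic. The proof remains valid in
characteristic $p$ if $p$ does not divide a certain multiplicity. For projective
functors over a self-injective algebra it is valid in all characteristics.
\end{abstract}

\maketitle

\section{Introduction}\label{s0}

This article gives a direct proof of the classification of simple transitive
$2$-representations due to Mazorchuk and Miemietz, and corrects its statement in
positive characteristic.

The main result of \cite{MM5}, Theorem~18 there, concerns a fiat $2$-category over
an algebraically closed field $\Bbbk$ whose two-sided cells are strongly regular
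and satisfy a numerical condition. It asserts that all simple transitive
$2$-representations are equivalent to cell $2$-representations. No restriction is
placed on $\Bbbk$, and {\em in this generality the assertion is false}: modules
over a group of order $p$ in characteristic $p$ give a counterexample, see
Proposition~\ref{counter}. The same example violates the conclusion of
\cite[Theorem~13]{MM3}, which is used in the original proof. These module
categories are familiar, but we have not seen the conflict pointed out.

Some extra hypothesis is therefore unavoidable. We prove the whole assertion in
characteristic zero, and in characteristic $p$ provided that $p$ does not divide
one multiplicity attached to the relevant cell. For the $2$-category $\cC_A$ of
projective functors over a self-injective algebra, we prove it in every
characteristic, which recovers \cite[Theorem~15]{MM5}. See Theorem~\ref{main} and
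Corollary~\ref{cor}. We allow weakly fiat $2$-categories and do not use the
numerical condition. Both of these relaxations appear already in
\cite[Proposition~1 and Theorem~33]{MM6}.

The proof in \cite{MM5} reduces the problem to $\cC_A$ through the structure theory
of \cite{MM1,MM2,MM3}, and then combines the Perron-Frobenius Theorem with a
comparison of several endomorphism algebras. Its projectivity step was generalized
in \cite[Theorem~11]{KMMZ} and \cite{St}, and the result for $\cC_A$ was extended
to all finite dimensional algebras in \cite{MMZ}. The reduction of
\cite[Theorem~15]{MMMZ} leads to a cell with one element, for which \cite{MMMZ}
appeals to \cite{MM5,MM6}. We use none of these results. Instead, we apply a single
$1$-morphism $\rG$ to a single simple object $L$ and show that $\rG L$ has simple
top. A length count then shows that $\rG L$ is projective, and evaluation at $L$ is
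the required equivalence. The tools are adjunction, the interchange law, nilpotency
of the radical and the vanishing of the trace of a commutator.

Several ideas are borrowed. The Duflo involution $\rG$, its map to the identity and
evaluation at a simple object come from \cite{MM1,MM5}. Reducing fullness by
adjunction to $2$-morphisms from $\rG$ to the identity is an idea of \cite{MM3}.
The pair $(\eps,\delta)$ below is a fragment of a coalgebra structure, compare
\cite{MMMT}. Projectivity is deduced from the vanishing of an ideal in
\cite[Lemma~12]{MM5} as well, although our ideal is different. The trace argument
is the classical one showing that derivations preserve the radical in
characteristic zero. Its use here was suggested by the theorem of Etingof and
Ostrik \cite[Theorem~2.17]{EO} that the unit of a finite tensor category has no
self-extensions in characteristic zero, a theorem which, as they note, fails for
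$p$-groups in characteristic $p$.

Section~\ref{s1} fixes definitions. In Section~\ref{s2} we determine the top of
$\rG L$, and in Section~\ref{s3} we deduce the classification. The counterexample
occupies Section~\ref{s4}.

\section{Preliminaries}\label{s1}

\subsection{Notation}

The ground field $\Bbbk$ is algebraically closed. We compose $1$-morphisms by
juxtaposition, and use $\circ$ for vertical composition of $2$-morphisms and for
composition of ordinary morphisms. The horizontal composites of a $2$-morphism
$\alpha$ with $\id_{\rF}$ are written $\rF\alpha$ and $\alpha\rF$. The component of
$\alpha$ at an object $X$ of a $2$-representation is $\alpha_X$, so that
$(\rF\alpha)_X=\rF(\alpha_X)$ and $(\alpha\rF)_X=\alpha_{\rF X}$. Products which
are undefined because the objects do not match are read as zero.

\subsection{Weakly fiat $2$-categories}

A $\Bbbk$-linear $2$-category $\cC$ is {\em finitary} if it has finitely many
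objects, each $\cC(\ti,\mathtt{j})$ is equivalent to the category of finitely
generated projective modules over a finite dimensional algebra, and each
$\one_{\ti}$ is indecomposable. We assume that $\cC$ is {\em weakly fiat}, see
\cite[Subsection~2.5]{MM5}; this includes the fiat case. All that we use is that
$\cC$ is finitary and that each $1$-morphism $\rH$ has a right adjoint $\rH^*$ and
a left adjoint ${}^*\rH$ in $\cC$. We write
\[
\Hom(X,\rH Y)\overset{\sim}{\longrightarrow}\Hom({}^*\rH X,Y),\qquad
\varphi\mapsto\varphi^\flat,
\]
for the adjunction isomorphism. Here $X$ and $Y$ are either $1$-morphisms or
objects of a $2$-representation. Since $\varphi^\flat$ is ${}^*\rH(\varphi)$
followed by the counit, we have
\begin{equation}\label{mate}
(\rH(f)\circ\varphi)^\flat=f\circ\varphi^\flat\qquad\text{and}\qquad
(\alpha_Z)^\flat=(\alpha^\flat)_Z .
\end{equation}

\subsection{Cells}

For indecomposable $1$-morphisms, $\rF\geq_L\rH$ means that $\rF$ is a summand of
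$\rK\rH$ for some $\rK$. The equivalence classes of this preorder are the {\em left
cells}. Multiplying on the right, or on both sides, gives {\em right} and {\em
two-sided cells}. A two-sided cell $\cJ$ is {\em strongly regular} if its left
cells are pairwise incomparable, so are its right cells, and each left cell in
$\cJ$ meets each right cell in $\cJ$ in exactly one isomorphism class.

Taking adjoints exchanges left and right cells. It preserves each two-sided cell,
because $\rF$ is a summand of $\rF\rF^*\rF$ and $\rF^*$ is a summand of
$\rF^*\rF\rF^*$. Hence, for a left cell $\cL$ in a strongly regular $\cJ$, the set
$\cL\cap{}^*\cL$ has a single element $\rG$, the {\em Duflo involution}. Thus $\rG$
and $\rG^*$ lie in $\cL$, and $\rG\in\cC(\ti,\ti)$, where $\ti$ is the common
domain of the elements of $\cL$. We define
\[
m_{\cL}:=\text{the multiplicity of $\rG$ as a summand of ${}^*\rG\rG$}.
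\]
If $\cC$ is fiat, then ${}^*\rG\cong\rG$ and this is the multiplicity of $\rG$ in
$\rG\rG$.

\subsection{$2$-representations}\label{s1.4}

A {\em finitary $2$-representation} $\bM$ is a strict $\Bbbk$-linear action of
$\cC$ on categories $\bM(\mathtt{j})$, each equivalent to the category of finitely
generated projective modules over a finite dimensional algebra. An {\em
equivalence} is a (not necessarily strict) $2$-natural transformation whose
components are equivalences of categories. It has a quasi-inverse by transport of
structure, see \cite[Subsection~2.4]{MM3}.

An {\em ideal} of $\bM$ is a $\cC$-stable family of ideals in the categories
$\bM(\mathtt{j})$. A nonzero $\bM$ is {\em transitive} if, for each object
$X\neq0$, every indecomposable object is a summand of some $\rK X$. In that case an
ideal is proper exactly when it contains no identity of a nonzero object. A
transitive $\bM$ is {\em simple transitive} if its only proper ideal is zero.

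For a left cell $\cL$ with domain $\ti$, let $\mathbf{N}\subset\cC(\ti,{}_-)$ be
the additive closure of all $\rF\geq_L\cL$, with $\cC$ acting by composition. Since
the algebras $\End(\rF)$ are local, there is a largest ideal $\mathbf{I}$ of
$\mathbf{N}$ containing no $\id_{\rF}$ with $\rF\in\cL$. The {\em cell
$2$-representation} is $\mathbf{C}_{\cL}:=\mathbf{N}/\mathbf{I}$.

\subsection{Abelianization}

Acting on projective presentations extends $\bM$ to a $2$-representation
$\overline{\bM}$ on the corresponding categories of finite dimensional modules. We
treat the product of the $\overline{\bM}(\mathtt{j})$ as one module category, and
identify $\bM$ with the equivalent $2$-representation on its projective objects.
Every $1$-morphism acts on $\overline{\bM}$ by an exact functor, as it has adjoints
on both sides.

\subsection{The $2$-category $\cC_A$}

Let $A$ be a basic, connected, non-semisimple, self-injective finite dimensional
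algebra. The $2$-category $\cC_A$ has one object. Its $1$-morphisms are given by
tensoring with bimodules in $\add(A\oplus (A\otimes_{\Bbbk}A))$, and its
$2$-morphisms by bimodule maps. For primitive idempotents $e,e'$, the right adjoint
of $Ae'\otimes_{\Bbbk}eA$ is $\Hom_{\Bbbk}(eA,\Bbbk)\otimes_{\Bbbk}e'A$, and
$\cC_A$ is weakly fiat. There are two two-sided cells, both strongly regular. One
consists of the identity. The other consists of all $Ae'\otimes_{\Bbbk}eA$. Fixing
$e$ gives a left cell in it, with Duflo involution $Ae\otimes_{\Bbbk}eA$.

\section{The Duflo involution applied to a simple object}\label{s2}

\subsection{Setup}\label{s2.1}

Let $\bM$ be a simple transitive $2$-representation of $\cC$, and let $\cJ$ be
maximal among the two-sided cells which do not annihilate $\bM$. Assume that $\cJ$
is strongly regular. Fix a left cell $\cL\subset\cJ$ with domain $\ti$ and Duflo
involution $\rG$, and put $m:=m_{\cL}$.

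Until the end of Subsection~\ref{s3.1}, {\em we identify $2$-morphisms which act
equally on $\bM$}. This preserves adjunctions. The $1$-morphisms strictly above
$\cJ$ become zero, while those in $\cJ$ remain nonzero with local endomorphism
algebras. By strong regularity, multiplying an element of $\cJ$ on the left
(right) now produces only summands from its own left (right) cell. So, for
$\rF,\rH\in\cL$ and any $1$-morphism $\rK$,
\begin{equation}\label{prod}
\rK\rH\in\add(\cL),\qquad \rF\rH\in\add(\rF),\qquad {}^*\rH\rF\in\add(\rG).
\end{equation}
We fix an isomorphism ${}^*\rG\rG\cong\rG^{\oplus m}$.

Let $E:=\End(\rG)$ and let $R$ be its radical, so that $R$ is nilpotent and
$E=\Bbbk\,\id_{\rG}\oplus R$. If $\eps_1,\dots,\eps_m:\rG\to\one_{\ti}$ are the
components of the counit ${}^*\rG\rG\to\one_{\ti}$, then a triangle identity reads
$\id_{\rG}=\sum_j(\rG\eps_j)\circ\delta_j$ for some $\delta_j:\rG\to\rG\rG$. Hence
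$m\geq1$, and some term of the sum is invertible. We may therefore choose
\begin{equation}\label{split}
\eps:\rG\to\one_{\ti}\quad\text{and}\quad\delta:\rG\to\rG\rG
\quad\text{such that}\quad(\rG\eps)\circ\delta=\id_{\rG}.
\end{equation}
Any such pair will do. For $\rG=Ae\otimes_{\Bbbk}eA$ in $\cC_A$, we take
\[
\eps(a\otimes b)=ab\qquad\text{and}\qquad
\delta(a\otimes b)=(a\otimes e)\otimes_A(e\otimes b).
\]

As $\rG$ is exact and nonzero, there is a simple object
$L\in\overline{\bM}(\ti)$ with $\rG L\neq0$. We fix one. By the definition of a
left cell, an object annihilated by one element of $\cL$ is annihilated by all of
them. In particular, $\rF L\neq0$ for all $\rF\in\cL$. For a morphism $f$ with
source $\rG L$, we write $fR:=\{f\circ\rho_L:\rho\in R\}$.

\subsection{Auxiliary lemmata}

\begin{lemma}\label{lem1}
With the above notation, the following hold.
\begin{enumerate}[$($i$)$]
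\item\label{l1} $\Hom(\rG,\one_{\ti})=\eps\circ E$, and
$\sigma:=(\eps\rG)\circ\delta\in E$ is invertible.
\item\label{l2} $\eps_L:\rG L\to L$ is surjective and $\eps_LR=0$.
\item\label{l3} The image $\Lambda$ of $E$ in $\End(\rG L)$ has dimension $m$. It
consists of all $a$ such that the $m$ components of
$a^\flat:(\rG L)^{\oplus m}\to L$ lie in $\Bbbk\eps_L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha,\beta:\rG\to\one_{\ti}$ and suppose that
$(\rG\alpha)\circ\tau=\id_{\rG}$. By the interchange law,
\begin{equation}\label{inter}
\beta=\beta\circ(\rG\alpha)\circ\tau=\alpha\circ(\beta\rG)\circ\tau .
\end{equation}
Taking $(\alpha,\tau)=(\eps,\delta)$ gives $\Hom(\rG,\one_{\ti})=\eps\circ E$ and
$\eps=\eps\circ\sigma$. As $\eps\neq0$, the element $\sigma$ is not nilpotent. This
proves \eqref{l1}.

By \eqref{split}, $\rG(\eps_L)$ maps onto $\rG L\neq0$. So $\eps_L$ is nonzero and
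hence surjective. Let $\alpha=\eps\circ\rho$ with $\rho\in R$, and suppose that
$\alpha_L\neq0$. Then $\alpha_L$ is surjective, and so is $(\rG\alpha)_L$. Since
$\rG\rG\in\add(\rG)$, we can view $\rG\alpha$ as a row of elements of $E$. These do
not all lie in $R$, because nilpotency of $R$ gives $R\cdot\rG L\neq\rG L$. Thus
$\rG\alpha$ has a right inverse $\tau$, and \eqref{inter} yields
$\eps=\eps\circ\big(\rho\circ(\eps\rG)\circ\tau\big)$. The factor in brackets lies
in $R$, so $\eps=0$, a contradiction. This proves \eqref{l2}.

By \eqref{l1} and \eqref{l2}, the evaluation map
$\Hom(\rG,\one_{\ti})\to\Hom(\rG L,L)$ has image $\Bbbk\eps_L$. By \eqref{mate},
adjunction identifies $E\to\End(\rG L)$ with the direct sum of $m$ copies of this
map. This proves \eqref{l3}.
\end{proof}

\begin{lemma}\label{lem2}
Let $f:\rG L\to S$ be any morphism, and let $\tau:\rG\to\rG\rG$ satisfy
$(\rG\eps)\circ\tau=0$. Then the $m$ components of $(\rG(f)\circ\tau_L)^\flat$ lie
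in $fR$.
\end{lemma}

\begin{proof}
By \eqref{mate} we have $\eps\circ\tau^\flat=0$, so no component of
$\tau^\flat:\rG^{\oplus m}\to\rG$ is invertible. Again by \eqref{mate}, we have
$(\rG(f)\circ\tau_L)^\flat=f\circ(\tau^\flat)_L$.
\end{proof}

\begin{lemma}\label{lem3}
If $S$ is simple and $f:\rG L\to S$ satisfies $fR=0$, then $f$ factors through
$\eps_L$.
\end{lemma}

\begin{proof}
We may assume $f\neq0$. Then $\rG^*S\neq0$ by adjunction, and so $\rG S\neq0$ since
$\rG^*\in\cL$. The $2$-morphism $\pi:=\id_{\rG\rG}-\delta\circ(\rG\eps)$ satisfies
$(\rG\eps)\circ\pi=0$. Applying Lemma~\ref{lem2} to the restriction of $\pi$ to
each summand $\rG$ of $\rG\rG$, we get $\rG(f)\circ\pi_L=0$, that is,
\[
\rG(f)=\rG(f)\circ\delta_L\circ\rG(\eps_L).
\]
Hence $\rG(f\circ\iota)=0$, where $\iota$ is the inclusion of the kernel of
$\eps_L$. As $\rG$ is exact and $\rG S\neq0$, the map $f\circ\iota$ is not
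surjective. It is therefore zero.
\end{proof}

The next lemma is the only place where the characteristic matters. From here to the
end of Subsection~\ref{s3.1} we assume that
\begin{equation}\label{hyp}
m_{\cL}\neq0\text{ in }\Bbbk\qquad\text{or}\qquad\cC=\cC_A.
\end{equation}

\begin{lemma}\label{lem4}
If $f:\rG L\to L$ satisfies $fR\subset\Bbbk\eps_L$, then $fR=0$.
\end{lemma}

\begin{proof}
Suppose first that $m\neq0$ in $\Bbbk$. Put
$u:=\rG(f)\circ\delta_L\in\End(\rG L)$. For $\rho\in E$, naturality of $\rho$
gives
\[
u\circ\rho_L-\rho_L\circ u=\rG(f)\circ\tau_L,\qquad\text{where}\quad
\tau:=\delta\circ\rho-(\rho\rG)\circ\delta .
\]
By \eqref{split} and the interchange law, $(\rG\eps)\circ\tau=\rho-\rho=0$. So
Lemmata~\ref{lem2} and \ref{lem1}\eqref{l3} show that this commutator lies in
$\Lambda$. Thus $D(a):=u\circ a-a\circ u$ defines a derivation of the local algebra
$\Lambda$.

Let $\lambda_a$ denote left multiplication by $a$ on $\Lambda$. Then
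$\lambda_{D(a)}=D\lambda_a-\lambda_aD$ has trace zero. On the other hand, if we
write $D(a)=t\,\id+\nu_L$ with $t\in\Bbbk$ and $\nu\in R$, this trace equals $mt$.
Hence $t=0$, and $\eps_L\circ D(a)=0$ by Lemma~\ref{lem1}\eqref{l2}. For
$\rho\in R$, the equality $\eps_L\circ\rho_L=0$ and naturality of $\eps$ now give
\[
0=\eps_L\circ D(\rho_L)=\eps_L\circ\rG(f)\circ\delta_L\circ\rho_L
=f\circ\sigma_L\circ\rho_L .
\]
As $\sigma$ is invertible, we have $\sigma\circ R=R$, and so $fR=0$.

Now let $\cC=\cC_A$. For the identity cell we have $m=1$, so we may assume
$\rG=Ae\otimes_{\Bbbk}eA$. The right ideal $R$ is generated by the maps
$a\otimes b\mapsto a\otimes xb$ and $a\otimes b\mapsto ax\otimes b$, with $x$ in
the radical of $eAe$. These maps are $(\rG\alpha)\circ\delta$ and
$(\alpha\rG)\circ\delta$, respectively, where $\alpha(a\otimes b):=axb$. Since
$\alpha\in\eps\circ R$, Lemma~\ref{lem1}\eqref{l2} gives $\alpha_L=0$. Therefore
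$(\rG\alpha)_L=0$ and $f\circ(\alpha\rG)_L=\alpha_L\circ\rG(f)=0$. Again $fR=0$.
\end{proof}

\subsection{The top of $\rG L$}

\begin{proposition}\label{top}
The object $\rG L$ has simple top $L$. In particular,
$\Hom(\rG L,L)=\Bbbk\eps_L$.
\end{proposition}

\begin{proof}
Let $S$ be simple. In the right $E$-module $T:=\Hom(\rG L,S)$, let $T_0$ be the
subspace of maps which factor through $\eps_L$. It is zero if $S\not\cong L$, it is
$\Bbbk\eps_L$ if $S=L$, and it is a submodule by Lemma~\ref{lem1}\eqref{l2}. We
have to show that $T=T_0$. If not, nilpotency of $R$ provides
$f\in T\setminus T_0$ with $fR\subset T_0$. Then $fR=0$, trivially if
$S\not\cong L$ and by Lemma~\ref{lem4} if $S=L$. Now Lemma~\ref{lem3} gives
$f\in T_0$, a contradiction.
\end{proof}

\section{Classification of simple transitive $2$-representations}\label{s3}

\subsection{Projectivity}\label{s3.1}

\begin{proposition}\label{proj}
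The object $\rG L$ is projective.
\end{proposition}

\begin{proof}
Let $P$ be the projective cover of $L$. By Proposition~\ref{top}, there is a
surjection $q:P\to\rG L$. Let $\rH\in\cL$. By \eqref{prod}, we have
$\rG^*\rH\cong(\rG^*)^{\oplus c}$ for some $c\geq0$. As $\rG^*$ is exact and
$\rG^*L\neq0$, comparing lengths in $\rG^*\rH L\cong(\rG^*L)^{\oplus c}$ gives
\[
\dim\Hom(P,\rH L)=[\rH L:L]\leq c .
\]
On the other hand, by adjunction,
\[
\dim\Hom(\rG L,\rH L)=\dim\Hom(L,\rG^*\rH L)=c\,\dim\Hom(\rG L,L)=c .
\]
So the injection $\Hom(\rG L,\rH L)\to\Hom(P,\rH L)$ induced by $q$ is bijective.
In other words, every morphism $P\to\rH L$ factors through $q$.

Consider the morphisms $\varphi:X\to Y$ between projective objects such that
$g\circ\varphi=0$ for all $\rH\in\cL$ and all $g:Y\to\rH L$. They form an ideal of
$\bM$. Indeed, adjunction identifies the map $\Hom(\rK(\varphi),\rH L)$ with
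$\Hom(\varphi,\rK^*\rH L)$, and $\rK^*\rH\in\add(\cL)$ by \eqref{prod}. This ideal
does not contain $\id_P$, since $q\neq0$. As $\bM$ is simple transitive, the ideal
is zero. By the previous paragraph, it contains every morphism from a projective
object to $P$ with image in the kernel of $q$. Hence $q$ is an isomorphism.
\end{proof}

\subsection{Main result}

\begin{theorem}\label{main}
Let $\cC$ be a weakly fiat $2$-category and $\bM$ a simple transitive
$2$-representation of $\cC$. Let $\cJ$ be maximal among the two-sided cells which
do not annihilate $\bM$. Assume that $\cJ$ is strongly regular and let $\cL$ be a
left cell in $\cJ$. Then $m_{\cL}\geq1$. If $m_{\cL}\neq0$ in $\Bbbk$, or if
$\cC=\cC_A$, then $\bM$ is equivalent to $\mathbf{C}_{\cL}$.
\end{theorem}

\begin{proof}
We saw in Subsection~\ref{s2.1} that $m_{\cL}\geq1$. With $L$ as chosen there and
$\mathbf{N},\mathbf{I}$ as in Subsection~\ref{s1.4}, consider the $2$-natural
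transformation
\[
\Phi:\mathbf{N}\to\overline{\bM},\qquad\rF\mapsto\rF L,\qquad\alpha\mapsto\alpha_L .
\]
The indecomposable objects of $\mathbf{N}$ outside $\cL$ lie strictly above $\cJ$
and are sent to zero. Each $\rF\in\cL$ is a summand of some $\rK\rG$, so $\rF L$ is
projective by Proposition~\ref{proj}. Thus $\Phi$ takes values in $\bM$.

Let $\rF,\rH\in\cL$. By \eqref{mate}, adjunction identifies the map
$\Hom(\rF,\rH)\to\Hom(\rF L,\rH L)$ with the evaluation map
\[
\Hom({}^*\rH\rF,\one_{\ti})\to\Hom({}^*\rH\rF L,L).
\]
By \eqref{prod}, each indecomposable summand of ${}^*\rH\rF$ either acts as zero or
is isomorphic to $\rG$. Since $\Hom(\rG L,L)=\Bbbk\eps_L$, the map is surjective.
So $\Phi$ is full.

In particular, for $\rF\in\cL$ the nonzero object $\rF L$ has a local endomorphism
algebra and is indecomposable. By transitivity, every indecomposable object of
$\bM$ is a summand of some $\rK\rG L$, and hence is isomorphic to one of the
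$\rF L$. Therefore $\Phi$ induces an equivalence from
$\mathbf{N}/\mathrm{Ker}\,\Phi$ to $\bM$.

Finally, $\mathrm{Ker}\,\Phi$ contains no $\id_{\rF}$ with $\rF\in\cL$, so it is
contained in $\mathbf{I}$. Then $\mathbf{I}/\mathrm{Ker}\,\Phi$ is a proper ideal
of the simple transitive $2$-representation $\mathbf{N}/\mathrm{Ker}\,\Phi$, and
is thus zero. Hence $\mathbf{N}/\mathrm{Ker}\,\Phi=\mathbf{C}_{\cL}$.
\end{proof}

\begin{corollary}\label{cor}
Let $\cC$ be a weakly fiat $2$-category with all two-sided cells strongly regular.
In each of the following cases, the simple transitive $2$-representations of $\cC$
are, up to equivalence, cell $2$-representations.
\begin{enumerate}[$($i$)$]
\item The field $\Bbbk$ has characteristic zero.
\item The field $\Bbbk$ has characteristic $p>0$, and each two-sided cell contains
a left cell $\cL$ with $p\nmid m_{\cL}$.
\item The characteristic is arbitrary and $\cC=\cC_A$.
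\end{enumerate}
\end{corollary}

\begin{proof}
There are finitely many two-sided cells, and on a nonzero $2$-representation some
identity $1$-morphism acts as a nonzero functor. So a cell $\cJ$ as in
Theorem~\ref{main} always exists.
\end{proof}

\subsection{Generalizations}

\begin{remark}
{\rm
The part of Lemma~\ref{lem4} which treats $\cC_A$ uses only that the right ideal
$R$ is generated by $2$-morphisms $(\rG\alpha)\circ\delta$ and
$(\alpha\rG)\circ\delta$ with $\alpha\in\eps\circ R$. Hence Theorem~\ref{main}
holds in any characteristic with this condition in place of \eqref{hyp}. The
condition involves only $\rG$, $\rG\rG$ and $2$-morphisms out of them. It is
therefore satisfied whenever, modulo the kernel of $\bM$, the cell $\cJ$ and the
identities span one of the $2$-categories of projective bimodules from
\cite[Theorem~13]{MM3}, since these omit only some $2$-endomorphisms of identity
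$1$-morphisms. This covers every case in which the reduction used in the proof of
\cite[Theorem~18]{MM5} is valid.
}
\end{remark}

\section{A counterexample in positive characteristic}\label{s4}

Let $\Bbbk$ have characteristic $p>0$ and let $\Gamma$ be a group of order $p$.
Write $\one$ for the trivial $\Gamma$-module and $\rG$ for the regular one. Both
are indecomposable, as $\Bbbk\Gamma\cong\Bbbk[x]/(x^p)$. Define a $2$-category
$\cR$ with one object as follows:
\begin{itemize}
\item $1$-morphisms are the representations of $\Gamma$ on the spaces $\Bbbk^n$,
for $n\geq0$, which are isomorphic to direct sums of copies of $\one$ and $\rG$;
\item $2$-morphisms are $\Gamma$-equivariant matrices;
\item horizontal composition is the Kronecker product.
\end{itemize}
This is well defined because $\rG\otimes V$ is free for every $\Gamma$-module $V$.
Duality of representations, with the usual evaluation and coevaluation maps, makes
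$\cR$ fiat. Its two-sided cells are $\{\one\}$ and $\{\rG\}$. Being singletons,
they are strongly regular. They also satisfy the numerical condition of
\cite[Subsection~5.1]{MM5}, which asks that a certain function be constant on right
cells. Thus $\cR$ satisfies all hypotheses of \cite[Theorem~18]{MM5}. Note that
$m_{\{\rG\}}=p$.

\begin{proposition}\label{counter}
The $2$-category $\cR$ has a simple transitive $2$-representation which is not
equivalent to any cell $2$-representation.
\end{proposition}

\begin{proof}
Let $\cR$ act on the category of the spaces $\Bbbk^n$ by forgetting the action of
$\Gamma$ and taking Kronecker products. This $2$-representation $\mathbf{V}$ has a
single indecomposable object, with endomorphism algebra $\Bbbk$, so it is simple
transitive.

The maps which factor through free modules form an $\cR$-stable ideal not
containing $\id_{\one}$. Hence $\rG$ acts as zero on $\mathbf{C}_{\{\one\}}$. It
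does not act as zero on $\mathbf{V}$.

For any nonzero $2$-morphism $\varphi$, the image of $\rG\otimes\varphi$ is the
nonzero free module $\rG\otimes\mathrm{Im}\,\varphi$. This module is projective and
injective, so it splits off both the source and the target of
$\rG\otimes\varphi$. Thus $\id_{\rG}$ factors through $\rG\otimes\varphi$. It
follows that the ideal $\mathbf{I}$ defining $\mathbf{C}_{\{\rG\}}$ is zero. The
indecomposable object of $\mathbf{C}_{\{\rG\}}$ therefore has endomorphism algebra
$\Bbbk\Gamma\not\cong\Bbbk$, and $\mathbf{V}$ is not equivalent to
$\mathbf{C}_{\{\rG\}}$ either.
\end{proof}

\begin{remark}
{\rm
The proof shows that every nonzero $2$-ideal of $\cR$ contains $\id_{\rG}$, so
$\cR$ is $\{\rG\}$-simple in the sense of \cite{MM2}. The conclusion of
\cite[Theorem~13]{MM3} would identify $\rG$ with the bimodule
$A\otimes_{\Bbbk}A$ over a local algebra $A$. This is impossible, since
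$\dim\End(\rG)=p$ is not a square. It is thus the reduction to $\cC_A$ in
\cite{MM5} which breaks down in positive characteristic.
}
\end{remark}

\end{document}
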